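# Texture-Independent Probes of Heavy-Light Neutrino Mixing in Left-Right Seesaw Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In left-right (L-R) seesaw models, a heavy neutrino produced by $W_R$ can decay through its mixing with the light neutrinos. We extend the analysis of this $RL$ channel from one heavy state to three, allowing any Dirac texture, CP phases and mass splittings. We find necessary and sufficient conditions for three heavy-neutrino mixing strengths to be compatible with the light neutrino masses, and we prove that heavy-neutrino oscillations do not enlarge the resulting set of flavor-summed rates. This gives the exact minimum of the $RL$ cross section at each value of the total mixing. At least one sixth of the flavor-summed $RL$ dilepton events have same-sign leptons, even for textures in which the standard same-sign signal cancels. We derive a collider limit on the total mixing that holds for every texture and is optimal up to light-mass corrections, as well as a limit that covers a state too heavy to be produced.

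## I. Introduction

The small neutrino masses seen in oscillation experiments may originate in the type-I seesaw mechanism [1],

$$M_\nu=-m_DM_N^{-1}m_D^{\sf T}=-V\hat M V^{\sf T}.\tag{1}$$

Here $\hat M={\rm diag}(M_1,M_2,M_3)$ contains the masses of the heavy Majorana neutrinos $N_i$, and $V_{\ell i}$ is the heavy-light mixing matrix. A direct test of Eq. (1) requires access to $V$. L-R models [2] offer it, because they produce the $N_i$ through $pp\to W_R\to\ell N$ at a rate that does not depend on $V$.

The heavy neutrino can then decay to $\ell jj$ through a virtual $W_R$, which is the $RR$ channel [3]. It can also decay to $\ell W\to\ell jj$ through its mixing, which is the $RL$ channel. In the $LL$ channel, both production and decay rely on the mixing. Chen, Dev and Mohapatra [4] showed that $RL$ dominates the $\ell^\pm\ell^\pm jj$ signal over a wide range of mixings. They drew a phase diagram of the three channels and strengthened the projected $LL$ limits by up to 60%. Their calculation uses one Majorana state whose mixing is a free parameter.

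With three generations two questions arise. First, Eq. (1) correlates the mixings of the three states. Second, the usual textures with large mixing contain nearly degenerate states whose amplitudes interfere, and this interference can remove the $LL$ same-sign signal entirely [5].

Other work addresses parts of these questions. In the minimal model, $m_D$ is determined by $M_\nu$ and $M_N$ [6]. The collider reach in $RL$ decays has been simulated for benchmark mixing matrices [7] and for the inverse seesaw [7,8]. Oscillations after $W_R$ production have been computed for two states with a diagonal width matrix [9,10], and Ref. [10] gives a flavor sum rule for equal widths. The closest results on the correlations are those of Engelhard, Grossman and Nir [11], who derived necessary inequalities in the context of leptogenesis. Other necessary conditions appear in Refs. [12,13], and parameter reconstruction for resolved states is studied in Ref. [14].

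We answer both questions for flavor-summed rates. Section II finds the complete set of allowed mixing strengths. Section III shows that the same set governs the $RL$ rates in the presence of arbitrary interference. Sections IV and V turn this into limits on the mixing and into measurements of it.

We work at tree level and to leading order in $V$, with $g_L=g_R=g$. Charged-lepton masses are neglected in rates. Unless stated otherwise, $M_h<M_i<M_{W_R}$ and Eq. (1) is the only source of light neutrino mass. All results are analytic, and we perform no detector simulation or recast of data.

## II. Textures Allowed by the Seesaw Relation

For either mass ordering, we label the light masses so that $m_1\le m_2\le m_3$, and set

$$\Sigma=m_1+m_2+m_3,\qquad \delta=m_3-m_2-m_1 .$$

Define $v_{\ell i}=iV_{\ell i}\sqrt{M_i}$ and $K=v^\dagger v$. By a texture we mean any solution of $vv^{\sf T}=M_\nu$. The mixing strength of $N_i$ and the total mixing strength are

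$$\tilde m_i=K_{ii}=M_i\sum_\ell|V_{\ell i}|^2,\qquad S=\sum_i\tilde m_i .\tag{2}$$

For real vectors, $x\prec z$ means that $x$ lies in the convex hull of the permutations of $z$. For triples this is equivalent to equal sums together with $\max x\le\max z$ and $\min x\ge\min z$.

**Result 1.** *Fix $M_\nu$ and the heavy masses. A triple $\tilde m$ is realized by some texture if and only if, for all distinct $i,j,k$,*

$$S\ge\Sigma,\qquad \tilde m_k\ge m_1,\qquad \tilde m_k\le\tilde m_i+\tilde m_j+\delta .\tag{3}$$

*Equivalently,*

$$\tilde m\prec z\equiv(m_1,\;m_2+\lambda,\;m_3+\lambda),\qquad \lambda\equiv\tfrac12(S-\Sigma)\ge0 .\tag{4}$$

The two forms agree because the last inequality of Eq. (3) reads $\tilde m_k\le(S+\delta)/2=m_3+\lambda$.

The proof uses two standard theorems [15].

- *Mirsky:* if $s_j$ are the ordered singular values and $\|A\|_1=\sum_js_j(A)$, then $\|A-B\|_1\ge\sum_j|s_j(A)-s_j(B)|$.
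- *Schur–Horn:* the diagonal $x$ of a Hermitian matrix with eigenvalues $z$ obeys $x\prec z$. Conversely, any $x\prec z$ is the diagonal of $O^{\sf T}{\rm diag}(z)\,O$ for some real orthogonal $O$.

For necessity, let $v_i$ be the columns of $v$. Then $M_\nu=\sum_iv_iv_i^{\sf T}$, and the $i$th term has singular values $(0,0,\tilde m_i)$. The triangle inequality for $\|\cdot\|_1$ gives $S\ge\Sigma$. Together with Mirsky's theorem it also gives

$$\tilde m_i+\tilde m_j\ge\|M_\nu-v_kv_k^{\sf T}\|_1\ge m_1+m_2+|m_3-\tilde m_k|\ge\tilde m_k-\delta .$$

Finally, $B=v_iv_i^{\sf T}+v_jv_j^{\sf T}$ has a zero singular value, so $\tilde m_k=\|M_\nu-B\|_1\ge m_1$.

For sufficiency, write $M_\nu=U\hat mU^{\sf T}$ with $U$ unitary and $\hat m={\rm diag}(m_j)$. Take the following textures of Casas–Ibarra form [16], with $O$ real orthogonal:

$$v=U\sqrt{\hat m}\,R\,O,\qquad R=\begin{pmatrix}1&0&0\\0&\cosh\eta&i\sinh\eta\\0&-i\sinh\eta&\cosh\eta\end{pmatrix}.\tag{5}$$

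They satisfy $vv^{\sf T}=M_\nu$ because $RR^{\sf T}=1$. The off-diagonal entries of $R^\dagger\hat mR$ are imaginary. Its diagonal is $z$, with $\lambda=(m_2+m_3)\sinh^2\eta$, which takes every nonnegative value. Hence

$${\rm Re}\,K=O^{\sf T}{\rm diag}(z)\,O ,\tag{6}$$

and the Schur–Horn theorem supplies an $O$ for every $\tilde m\prec z$. This completes the proof.

The first two inequalities of Eq. (3) are known [11,17]. For $M_\nu=0$ the third follows from the cancellation condition of Ref. [5], and for two heavy states it is the bound $|\tilde m_1-\tilde m_2|\le m_3-m_2$ of Ref. [11]. What Result 1 adds is the exact three-generation form and its sufficiency.

For three states, Ref. [11] obtained $2\sum\tilde m_i^2-S^2\le2\sum m_j^2-\Sigma^2$. This follows from Eq. (4), since $\sum\tilde m_i^2\le\sum z_j^2$ and $2\sum z_j^2-S^2=2\sum m_j^2-\Sigma^2-4\lambda m_1$. At large mixing, that inequality lets one state carry $2/3$ of $S$, whereas the true maximum is $1/2$.

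A discrete L-R symmetry does not shrink the allowed set. We have $m_D=V\hat MV_R^\dagger$, where $V_R$ is the unitary mixing matrix of the right-handed charged current. Let $V\hat M=A\,d\,B^\dagger$ be a singular value decomposition. The choice $V_R=AB^\dagger$ makes $m_D$ Hermitian, as parity requires for real vacuum expectation values. The choice $V_R=A^*B^\dagger$ makes it symmetric, as charge conjugation requires. Large-mixing examples of this kind were constructed in Ref. [18]. There is no conflict with Ref. [6], where $V_R$ is an input.

## III. The Three-Generation Left-Right Phase Diagram

An isolated state of mass $M$ decays to $\ell W$, $\nu Z$ and $\nu h$ with a combined width $\kappa\tilde m$. From the standard partial widths, listed for example in Ref. [4],

$$\kappa=\frac{g^2M^2F}{64\pi M_W^2},\qquad F=2\phi_W+\phi_Z+\phi_h .\tag{7}$$

Here $\phi_{W,Z}=(1-x)^2(1+2x)$ with $x=M_{W,Z}^2/M^2$, and $\phi_h=(1-M_h^2/M^2)^2$. The fraction of these decays that give $\ell jj$ is $b=2\phi_W{\rm BR}(W\to jj)/F$, which tends to $0.34$ at large $M$.

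Let $\gamma$ be the total width at $V=0$, which we call the gauge width. The two widths are equal at $\tilde m=m_*\equiv\gamma/\kappa$. If $\gamma$ is saturated by $N\to\ell W_R^*\to\ell q\bar q'$, with $n_q$ effectively open quark doublets and $M\ll M_{W_R}$, then

$$\gamma=\frac{n_qg^4M^5}{1024\pi^3M_{W_R}^4},\qquad m_*=\frac{n_qg^2M^3M_W^2}{16\pi^2F\,M_{W_R}^4}.\tag{8}$$

In general $\gamma$ also includes decays to lighter heavy neutrinos and decays through $W_L$–$W_R$ mixing. The derivations below hold for any $\gamma>0$.

To include interference, we divide the heavy states into clusters. Within a cluster the mass differences are small compared with $M$, but they are arbitrary compared with the widths. Different clusters are separated by much more than the widths. Since the states are narrow, every spectrum can be divided in this way. We neglect terms of order $\Delta M/M$ within a cluster and $\Gamma/\Delta M$ between clusters.

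Consider a cluster $c$ of $n$ states. Let $K_c$ be its block of $K$, and let $S_c={\rm Tr}\,K_c$. For $V=0$ and equal masses, the theory is invariant under $O(n)$ transformations of the corresponding right-handed lepton doublets. Every rate matrix that is independent of $V$ and summed over charged-lepton flavors is therefore proportional to the unit matrix. This applies to the gauge width. It also applies to the density matrix produced by $W_R$, where it simply expresses $V_R^\dagger V_R=1$.

The mixing-induced amplitudes are proportional to $V_{\ell i}$ for leptons and to $V_{\ell i}^*$ for antileptons. The corresponding width matrices are $\kappa K_c/2$ and $\kappa K_c^*/2$. These decays do not interfere with the gauge decays, which create no net left-handed lepton number. The cluster thus evolves with

$$H=\Delta-\tfrac i2\Gamma,\qquad \Gamma=\gamma+\kappa\,{\rm Re}\,K_c ,\tag{9}$$

where $\Delta$ is the diagonal matrix of mass differences. In general $\Delta$ and $\Gamma$ do not commute. Rotational invariance makes $H$ independent of spin.

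Suppose that one particle is produced in each state of the cluster. The mean numbers of mixing-induced decays into leptons and antileptons are then

$$Y_c^-=\tfrac\kappa2{\rm Tr}(K_cX),\qquad Y_c^+=\tfrac\kappa2{\rm Tr}(K_c^*X),\qquad X=\int_0^\infty\!dt\,e^{-iHt}e^{iH^\dagger t}.\tag{10}$$

Let $\sigma_c^\pm$ be the cross section per state for $pp\to W_R^\pm\to\ell^\pm N$, summed over $\ell=e,\mu,\tau$. Write $Y_c=Y_c^++Y_c^-$ and $\sigma_c=\sigma_c^++\sigma_c^-$. The total and same-sign $RL$ cross sections are

$$\sigma_{RL}=\sum_cb_c\sigma_cY_c,\qquad \sigma_{RL}^{\rm SS}=\sum_cb_c\left(\sigma_c^+Y_c^++\sigma_c^-Y_c^-\right).\tag{11}$$

**Result 2.** *For any texture and any mass splittings there is a triple $\mu\prec z$, with $\sum_{k\in c}\mu_k=S_c$ in each cluster, such that*

$$Y_c=\sum_{k\in c}\frac{\mu_k}{m_{*c}+\mu_k},\qquad Y_c^\pm\ge\frac{S_c}{2\,(m_{*c}+\max_{k\in c}\mu_k)} .\tag{12}$$

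In other words, the total yields are exactly those of non-interfering states in another allowed texture.

To prove this, integrate the time derivative of $e^{-iHt}e^{iH^\dagger t}$ from zero to infinity. This gives

$$i[\Delta,X]+\tfrac12\{\Gamma,X\}=1 .\tag{13}$$

The matrix $X$ is Hermitian. Let $e_k$ be its orthonormal eigenvectors and $x_k$ its eigenvalues, and define $\mu_k=e_k^\dagger({\rm Re}\,K_c)\,e_k\ge0$. The commutator has no diagonal elements in this basis, so Eq. (13) implies

$$x_k=\frac1{\gamma+\kappa\mu_k}.\tag{14}$$

Hence $Y_c=\kappa\,{\rm Tr}(X\,{\rm Re}\,K_c)=\kappa\sum_kx_k\mu_k$, which is the equality in Eq. (12). Both $K_c$ and $K_c^*$ are positive semidefinite with trace $S_c$. Therefore $Y_c^\pm\ge\frac\kappa2S_c\min_kx_k$, which is the inequality.

It remains to show that $\mu\prec z$. The $\mu_k$ of a cluster are the diagonal elements of the real symmetric matrix ${\rm Re}\,K_c$ in an orthonormal basis. By the two parts of the Schur–Horn theorem, they are also the diagonal of $O_c^{\sf T}({\rm Re}\,K_c)\,O_c$ for some real orthogonal $O_c$. Let $O$ be the direct sum of the $O_c$. Then $vO$ is a texture for the same $M_\nu$, and its mixing strengths are the $\mu_k$. Result 1 gives $\mu\prec z$, which completes the proof.

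Three consequences fix the phase diagram.

*(i) The minimum $RL$ rate.* For any heavy spectrum and any $S\ge\Sigma$, the minimum over all textures is

$$\min\sigma_{RL}=\min_\pi\sum_ib_i\sigma_i\,\frac{z_{\pi(i)}}{m_{*i}+z_{\pi(i)}} ,\tag{15}$$

where $\pi$ runs over the six permutations. Indeed, $\sigma_{RL}$ is a concave function of $\mu$, so its minimum on the set $\mu\prec z$ lies at a permutation of $z$. That value is attained by Eq. (5) with $O$ a permutation matrix, because $H$ is then diagonal by Eq. (6).

The right side of Eq. (15) grows with $S$. The absolute minimum therefore occurs at $z=(m_1,m_2,m_3)$, and it is nonzero. Up to the pairing of light and heavy states, this is the aligned benchmark used in Refs. [6,7]. For the flavor-summed rate, that benchmark is thus the worst case among all textures.

*(ii) The same-sign fraction.* No term of $Y_c$ in Eq. (12) exceeds $S_c/(m_{*c}+\max\mu_k)$. Hence $Y_c^\pm\ge Y_c/2n$, and $n\le3$ gives

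$$\frac16\le\frac{\sigma_{RL}^{\rm SS}}{\sigma_{RL}}\le\frac56 .\tag{16}$$

No choice of phases or splittings can cancel the same-sign $RL$ signal. The bound holds for each $W_R$ charge separately.

*(iii) Dominance over $RR$.* The ratio of mixing-induced decays to gauge decays in a cluster is

$$r_c=\frac{Y_c}{n-Y_c}=\frac{\sum_kx_k\mu_k}{m_{*c}\sum_kx_k}\ge\frac{\min_{k\in c}\mu_k}{m_{*c}} .\tag{17}$$

The $RL$ channel exceeds $RR$ on that mass peak if $b_cr_c>1$. Suppose that at least one state $k$ is isolated. No entry of $\mu$ exceeds $(S+\delta)/2$, so each of the other two entries is at least $(S-\delta)/2-\mu_k$. Either $\mu_k$ or both other entries are therefore at least $(S-\delta)/4$. It follows that $RL$ exceeds $RR$ on at least one peak, for every texture, once

$$S>\delta+4\max_c\,(m_{*c}/b_c).\tag{18}$$

If all three states form one cluster, we find instead

$$\frac{2S}{6m_*+S+3\delta}\le r\le\frac S{3m_*}.\tag{19}$$

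The lower bound follows from inserting $\mu_k\le(S+\delta)/2$ in the denominators of Eq. (12). The upper bound follows from concavity, and it is reached for equal $\tilde m_i$ and splittings much larger than the widths.

The lower bound is reached by the large-mixing texture of Ref. [4] in its limit $M_\nu=0$. There, only the first column of $m_D$ is nonzero, and $M_N$ couples $N_e$ to $N_\mu$ and $N_\tau$ to itself. This gives $\mu=(0,S/2,S/2)$. If the three masses are equal and Eq. (8) applies, then $r<2$, and $\sigma_{RL}/\sigma_{RR}$ stays below $2b\approx0.7$ however large the mixing is. A fully degenerate spectrum is thus a real exception to the $RL$ dominance found with one state.

## IV. Texture-Independent Collider Limits on the Mixing

Let $\sigma_0=\min_cb_c\sigma_c$ and $\bar m_*=\max_cm_{*c}$. Both are independent of $V$. Equations (11) and (12), with $\mu_k\le(S+\delta)/2$, give

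$$\sigma_{RL}^{\rm SS}\ge\sigma_0\,\frac{S}{2\bar m_*+S+\delta}.\tag{20}$$

Suppose that an experiment bounds the flavor-summed same-sign cross section by $\sigma_{\rm expt}=y\,\sigma_0$ with $y<1$. Then every texture satisfies

$$\sum_{\ell,i}M_i|V_{\ell i}|^2\le\frac{y}{1-y}\,(2\bar m_*+\delta).\tag{21}$$

If the right side is smaller than $\Sigma$, the assumed heavy spectrum is excluded for all textures.

For a common heavy mass, the limit is optimal up to relative corrections of order $m_3/m_*$. To see this, take $O=1$ in Eq. (5). Then $X$ is real and diagonal, so $Y^\pm=\frac12\sum_jz_j/(m_*+z_j)$, which saturates Eq. (20) to that accuracy.

In Ref. [4] the $RL$ rate entered the limit as a constant, at its saturated value. The projected bounds on $|V_{\ell N}|^2$ therefore stayed close to those of the $LL$ channel, between $5\times10^{-4}$ and $10^{-2}$. Whenever $y$ is appreciably below one, Eq. (21) instead reaches the scale $m_*/M$, as illustrated in Table I.

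That scale is familiar from one-state analyses [4,7]. The gain over them is twofold. First, the limit holds for all textures and splittings. Second, it applies to weaker searches: the same-sign rate of one state saturates at $\sigma_0/2$ and gives no bound for $y\ge1/2$, whereas Eq. (21) extends to $y<1$.

| $M$ (TeV) | $M_{W_R}$ (TeV) | $m_*$ (eV) | Limit on $\sum_{\ell,i}\lvert V_{\ell i}\rvert^2$ for $y=1/2$ | Minimum $Y/3$, normal | Minimum $Y/3$, inverted |
|---|---|---|---|---|---|
| 1 | 6 | $9.5\times10^3$ | $1.9\times10^{-8}$ | $2.1\times10^{-6}$ | $3.5\times10^{-6}$ |
| 0.2 | 6 | 69 | $6.9\times10^{-10}$ | $2.8\times10^{-4}$ | $4.8\times10^{-4}$ |
| 0.2 | 20 | 0.56 | $5.8\times10^{-12}$ | 0.032 | 0.054 |
| 0.2 | 30 | 0.11 | $1.3\times10^{-12}$ | 0.13 | 0.21 |

*Table I. Values of Eqs. (8), (21) and (15) for three states of common mass $M$. The last two columns give the smallest possible mixing-induced branching fraction for each mass ordering. We use $g^2=0.426$, with $n_q=2.8$ at 1 TeV and $n_q=2$ at 200 GeV. The light masses are $(0,\,0.0086,\,0.050)$ eV or $(0,\,0.049,\,0.050)$ eV, and the limit uses the larger $\delta$. The value $y=1/2$ is an assumed input, not a forecast. The last two rows require a 100 TeV collider [19].*

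The sum over the flavor of the first lepton, including $\tau$, is essential. In the texture of Ref. [4] with $M_\nu=0$, the neutrino masses and the left-handed current conserve a lepton number under which $N_e$ and $N_\mu$ have charges $+1$ and $-1$. The $LL$ same-sign signal then vanishes. A first muon gives only same-sign $RL$ events, and a first electron gives only opposite-sign ones. Exchanging $N_e$ and $N_\mu$ therefore removes the $\mu^\pm\mu^\pm$ signal, while Eq. (20) is unchanged.

The flavor $\ell$ of the second lepton can be fixed. Its contribution to $K_c$ is itself positive semidefinite, so Eq. (20) holds with $\sum_iM_i|V_{\ell i}|^2$ in the numerator.

The limit extends in three directions.

*A state too heavy to be produced.* The other two states carry a mixing strength $S'\ge(S-\delta)/2$. Using $\mu_k\le S'$ for them in Eq. (12) gives $\sigma_{RL}^{\rm SS}\ge\sigma_0S'/(2\bar m_*+2S')$, where $\sigma_0$ and $\bar m_*$ now refer to these two states. For $y<1/2$,

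$$S\le\delta+\frac{4y\,\bar m_*}{1-2y}.\tag{22}$$

This bounds the mixing of the unseen state as well.

*Other contributions to $M_\nu$.* If a type-II or loop term $M_L$ is present, Results 1 and 2 hold with $m_j$ replaced by the singular values of $M_\nu-M_L$. Since $\delta\le S$ in every case, Eq. (20) gives $S\le2y\bar m_*/(1-2y)$ for $y<1/2$, with no input from light neutrinos.

*$W_L$–$W_R$ mixing.* This adds a width $\kappa m_\xi$ into $\ell W$, which is proportional to the unit matrix in each cluster and equal for both charges. Let $m_*$ exclude this width. By Eq. (14), the number of $\ell W$ decays of either charge is at least

$$\frac{(2\phi_W/F)\,S_c+n\,m_\xi}{2\,(m_*+m_\xi+\max\mu_k)} .$$

Since $S_c\le n\max\mu_k$, this expression is smallest at $m_\xi=0$. The limits computed without gauge-boson mixing therefore remain valid for the cross section before cuts.

## V. Post-Discovery Tests

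After a discovery, $RL$ and $RR$ events can be separated by the dijet mass and by the lepton distributions studied in Ref. [4]. A contribution of $W_L$–$W_R$ mixing to $\ell W$ can be identified from the lepton angular distribution [6,20]. It can also be identified by comparison with the $\nu Z$ mode, to which it does not contribute. The ratio of event numbers on each mass peak then gives $r_c$, and the production cross section and luminosity cancel.

For three resolved peaks, $\tilde m_i=r_im_{*i}$, and Eq. (3) becomes a test of the seesaw relation. By the sufficiency in Result 1, this test is complete: Eq. (1) implies no further constraint on the three ratios, even if $M_\nu$ is fully known. If only two resolved peaks are seen, the third state must satisfy

$$\max\{m_1,\;\Sigma-\tilde m_1-\tilde m_2,\;|\tilde m_1-\tilde m_2|-\delta\}\le\tilde m_3\le\tilde m_1+\tilde m_2+\delta .\tag{23}$$

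If all three states lie in one peak, their splittings and individual mixings are unknown. The total mixing can still be measured. For $r<2$, inverting Eq. (19) gives

$$3r\,m_*\le S\le\frac{3r\,(m_*+\delta/2)}{1-r/2}.\tag{24}$$

For example, $r=0.1$ and $|\delta|\ll m_*$ fix $S$ to about 5%, apart from experimental errors. This interval covers all textures, phases and oscillation frequencies.

A violation of Eq. (3) would show that tree-level exchange of the three heavy neutrinos is not the only source of $M_\nu$. Equation (16) does not depend on $M_\nu$, so its violation would point to additional states. An example is the inverse seesaw, whose extra singlets do not couple to $W_R$.

## VI. Conclusion

We have extended the $RL$ probe of heavy-light neutrino mixing to the full three-generation L-R seesaw. Equation (3) describes exactly which mixing strengths are possible, and oscillations do not take the flavor-summed rates outside the corresponding set. The $RL$ signal therefore has a nonzero minimum, given by Eq. (15), and its same-sign part cannot be cancelled. A search for it yields the limit in Eq. (21), which requires no assumption about the Dirac texture.

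We have not imposed constraints from lepton flavor violation or neutrinoless double beta decay. They can only remove textures, so all the bounds remain valid. Finding the value of $y$ that a given collider can reach requires a detector-level study with $\tau$ leptons and boosted heavy neutrinos, which we have not attempted.
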